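\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Homeomorphism-Universality of Art Galleries:\\ Guarding Vertices and Using Few Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The art gallery problem asks for a smallest set of guards that sees a given simple polygon~$P$. The optimal guard sets form a topological space $V(P)$. We show that every non-empty compact semi-algebraic set is homeomorphic to such a space, even if only the vertices of $P$ have to be seen. This answers a question of Bertschinger, El Maalouly, Miltzow, Schnider, and Weber. The result holds in all six standard variants in which the guards are not restricted to vertices. A flag complex on $n$ vertices is realized with $O(n)$ guards in a polygon with $O(n^2)$ vertices, and for guarding vertices both bounds are tight.

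For the ordinary art gallery problem, we show that the number of guards need only depend on the dimension. Every non-empty compact semi-algebraic set of dimension $d$ is realized with $O(d\log d)$ guards, which is optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A polygon can usually be guarded optimally in many ways, and these solutions form a topological space. We determine which spaces arise in the standard variants of the art gallery problem, and we study how many guards it takes to produce a given space. Formal definitions are collected in Section~\ref{sec:prelim}.

\paragraph{Variants of the Art Gallery Problem.}
One may allow the guards to stand anywhere in the polygon, only on its boundary, or only on its vertices. The same three options exist for the set that has to be seen. Following Agrawal et al.~\cite{AKLSZ}, we name the resulting nine variants by two words, the first describing the guards. Thus \textsc{Point-Point} is the ordinary problem, and in \textsc{Point-Vertex} the guards stand anywhere and have to see the vertices. The variants \textsc{Point-Point}, \textsc{Boundary-Point}, and \textsc{Point-Boundary} are \ER-complete~\cite{AAM,StadePB}, while the other six lie in NP, see~\cite{StadeBB}. The three variants with guards on vertices have finite solution spaces. We call the remaining six the \emph{continuous variants}.

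\paragraph{Universality.}
A universality theorem says that the solution spaces of a problem are as complicated as semi-algebraic sets can be. The model is Mn\"ev's theorem on order types~\cite{Mnev}. Bertschinger, El Maalouly, Miltzow, Schnider, and Weber~\cite{BEMSW} proved that every non-empty compact semi-algebraic set is \emph{homotopy equivalent} to the solution space of an art gallery, both in \textsc{Point-Point} and in \textsc{Point-Vertex}. Stade and Tucker-Foltz~\cite{STF} strengthened this to a \emph{homeomorphism} for \textsc{Point-Point} and \textsc{Point-Boundary}. Their proof copies the position of one guard to another by letting the two share a wall. This has no counterpart when only vertices must be seen, and homeomorphism-universality of \textsc{Point-Vertex} is posed as an open problem in~\cite{BEMSW}. We are not aware of any earlier result of this kind for guards on the boundary.

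In both papers, the number of guards grows with the size of a triangulation of the given set. This remains so for the galleries with $O(g)$ vertices that realize the closed surfaces of genus $g$ in~\cite{STF}.

\paragraph{Results.}
Our first theorem solves the open problem and covers all continuous variants.

\begin{restatable}[Homeomorphism-Universality]{theorem}{Universal}
\label{thm:universal}
Let $S\neq\emptyset$ be a compact semi-algebraic set. In each of the six continuous variants there is a simple polygon whose solution space is homeomorphic to $S$. If $S$ is homeomorphic to a flag complex on $n$ vertices, then the polygon has $O(n^2)$ vertices and needs at most $2n+1$ guards.
\end{restatable}

A simplicial complex with $n$ non-empty faces has a flag subdivision on $n$ vertices, so the bounds apply to every triangulation. No other spaces can occur as solution spaces (Observation~\ref{obs:converse}). Hence Theorem~\ref{thm:universal} classifies them up to homeomorphism.

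When only vertices must be seen, both bounds are tight. The witness is the star $K_{1,\Delta}$, which is a flag complex on $\Delta+1$ vertices.

\begin{restatable}[Optimality]{theorem}{Lower}
\label{thm:lower}
Let $\Delta\ge 3$, and let $P$ be a simple polygon whose solution space in \textsc{Point-Vertex} or in \textsc{Boundary-Vertex} is homeomorphic to the star $K_{1,\Delta}$. Then $P$ needs at least $\Delta/2$ guards in that variant, and $P$ has at least $\binom{\lceil\Delta/2\rceil}{2}$ vertices.
\end{restatable}

In these two variants, even one-dimensional spaces can therefore require arbitrarily many guards. The ordinary problem behaves differently.

\begin{restatable}[Few Guards]{theorem}{Few}
\label{thm:few}
Let $S\neq\emptyset$ be a compact semi-algebraic set of dimension $d$. There is a simple polygon that needs only $O((d+1)\log(d+2))$ guards and whose solution space is homeomorphic to $S$, both in \textsc{Point-Point} and in \textsc{Point-Boundary}. Every polygon with a solution space homeomorphic to $S$ needs at least $d/2$ guards.
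\end{restatable}

The implied constant is absolute. For example, one fixed number of guards is enough to realize all finite graphs and all closed surfaces. We do not know whether the logarithmic factor can be removed.

\paragraph{Proof Ideas.}
As in~\cite{AAM,BEMSW,STF}, a variable is the position of a guard on a segment. A vertex of the polygon expresses a clause if it sees exactly the endpoints that satisfy the clause. This is easy to arrange when these endpoints are collinear. For Theorem~\ref{thm:universal} we describe a flag complex by clauses with two literals and a single long clause. Two points are always collinear, so only the long clause restricts the geometry. It receives guards of its own. These do not copy the other guards but continue their movement, which creates no extra dimensions. The dummy guards of~\cite{BEMSW} move in a similar relay.

For Theorem~\ref{thm:few} we describe a point of a $d$-dimensional complex by $d+1$ complex numbers, whose arguments name the vertices in its support. We have to test that the support is a face, using only continuous operations. A sorting network with modified comparators moves the zeros to the end, after which a product reveals the support. Goemans~\cite{Goemans} used sorting networks in a related way to describe the permutahedron compactly. We then translate the test into a gallery. The translation uses the nooks of~\cite{AAM,STF,StadePB} and, like~\cite{StadePB}, auxiliary guards that move in two dimensions. Its main new feature is that arbitrarily many linear inequalities on three variables cost only a constant number of guards.

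\section{Preliminaries}
\label{sec:prelim}

\paragraph{Solution Space.}
Polygons are simple and closed, and their vertices may have real coordinates. We write points of the plane as $(X,Y)$. Two points $p,q\in P$ \emph{see} each other if $\seg(p,q)\subseteq P$. Fix a variant, and let $k$ be the least number of guards that solves it on $P$. We say that $P$ \emph{needs} $k$ guards. The \emph{solution space} $V(P)$ consists of all solutions with $k$ guards and carries the Hausdorff metric.

Near a solution, each guard stays in a small disc of its own, so $V(P)$ is locally a subset of $\R^{2k}$. Likewise, if every solution has one guard in each of $k$ disjoint compact sets, then $V(P)$ is a subspace of their product.

\paragraph{Simplicial Complexes.}
A finite simplicial complex $K$ with vertices $1,\dots,n$ has the geometric realization
\[|K|=\Big\{x\in\R_{\ge0}^n:\ \sum_v x_v=1,\ \supp x\in K\Big\}.\]
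It is a \emph{flag complex} if every set of pairwise adjacent vertices is a face. Every compact semi-algebraic set of dimension $d$ is homeomorphic to $|K|$ for a finite complex $K$ of dimension $d$~\cite[Theorem~9.2.1]{BCR}. After a barycentric subdivision, $K$ is a flag complex, and its vertices can be colored with $d+1$ colors such that no face contains a color twice.

\begin{observation}
\label{obs:converse}
If $P$ needs $k$ guards in some variant, then $V(P)$ is homeomorphic to a non-empty compact semi-algebraic set of dimension at most $2k$.
\end{observation}
\begin{proof}
The ordered $k$-tuples that solve the problem form a semi-algebraic subset of $P^k$ by the Tarski--Seidenberg theorem. This set is compact because visibility is a closed relation. By minimality of $k$, the entries of each tuple are distinct, so $V(P)$ is the quotient by permutations of the entries. Identify the plane with $\C$. The elementary symmetric polynomials map this quotient homeomorphically onto a compact semi-algebraic subset of $\C^k$.
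\end{proof}

\paragraph{Pockets and Spikes.}
Our polygons consist of a \emph{room} with pockets. A \emph{pocket} is a convex polygon glued to the outside of the room along a part of an edge, its \emph{mouth}. Different pockets are disjoint. A \emph{spike} is a triangular pocket. Its \emph{tip} is the vertex opposite the mouth, and its \emph{cone} is the closed cone at the tip spanned by the mouth.

\begin{observation}
\label{obs:spike}
Only points in the cone of a spike can see its tip. A point $g$ of the room sees the whole spike if $g$ lies in the cone and the convex hull of $g$ and the mouth lies in the room. The last condition is automatic in a convex room.
\end{observation}

Indeed, in that case the spike and this convex hull together form a convex set.

\section{Realization of Flag Complexes}
\label{sec:flag}

This section is devoted to the first theorem.

\Universal*

Fix a flag complex $K$ with vertices $1,\dots,n$ such that $|K|$ is homeomorphic to $S$. We first encode $K$ by a formula. We then build one polygon for the three variants with guards anywhere, and another for the three variants with guards on the boundary.

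\subsection{The Formula}

For each vertex $v$ take two variables $x_v,y_v\in[0,1]$. Let $U\subseteq[0,1]^{2n}$ be the set of assignments satisfying the following clauses:
\begin{align*}
&x_u=0\ \lor\ x_v=0 &&\text{for all non-adjacent $u\neq v$} &&\text{(non-edge clauses)},\\
&x_v=1\ \lor\ y_v=0 &&\text{for all $v$} &&\text{(link clauses)},\\
&y_1=1\ \lor\dots\lor\ y_n=1 && &&\text{(long clause)}.
\end{align*}
For example, if $K$ is the cycle $1234$, there are two non-edge clauses, for the pairs $13$ and $24$, and $U$ is a circle.

\begin{lemma}
\label{lem:formula}
The set $U$ is homeomorphic to $|K|$.
\end{lemma}
\begin{proof}
The link clause of $v$ confines $(x_v,y_v)$ to the path from $(0,0)$ via $(1,0)$ to $(1,1)$. The map $t_v=x_v+y_v$ is a homeomorphism from this path onto $[0,2]$. On the path, $x_v=0$ means $t_v=0$, and $y_v=1$ means $t_v=2$. As $K$ is a flag complex, the non-edge clauses say that $\supp t$ is a face. Hence $U$ is homeomorphic to
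\[\{t\in[0,2]^n:\ \supp t\in K,\ \max_v t_v=2\}.\]
The map $t\mapsto t/\sum_v t_v$ sends this set homeomorphically onto $|K|$, with inverse $x\mapsto 2x/\max_v x_v$.
\end{proof}

The set displayed in the proof is the standard cubical model of a simplicial complex~\cite{BH}, which also underlies~\cite{BEMSW,SW,STF}.

\subsection{Guards Anywhere}
\label{sub:point}

In this subsection the room is an axis-parallel rectangle. We call its sides the floor, the ceiling, and the left and right wall. No pocket extends more than one unit below the floor or above the ceiling. The next lemma is a version of the guard segments of~\cite{AAM,BEMSW}. Only part (i) is needed before Section~\ref{sec:few}.

\begin{lemma}
\label{lem:cell}
Let $\seg(a,b)$ be a vertical segment in the interior of the room, with midpoint $m$, and let $L$ be an open vertical strip containing it. We can attach at most four spikes to the floor and the ceiling such that their tips are visible only from $L$, and such that the intersection of their cones is, as we please,
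\begin{enumerate}
\item[(i)] the segment $\seg(a,b)$,
\item[(ii)] the point $m$, or
\item[(iii)] a compact neighborhood of $m$ that lies in $L$, between the heights of $a$ and $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the segment lie on the line $X=X_0$, and let $\eta>0$ be small. A \emph{left} or \emph{right} spike has its tip one unit below the floor, at abscissa $X_0-\eta$ or $X_0+\eta$, respectively. We also use two \emph{line spikes} with tips on $X=X_0$, one at the floor and one at the ceiling. Their cones have this line as a side and open in opposite directions, so they intersect only on the line. We make them thin enough to be disjoint from the other spikes.

For (i), take the line spikes and the left spike whose cone is spanned by $\seg(a,b)$. For (ii), take the line spikes, the left spike spanned by $\seg(a,m)$, and the right spike spanned by $\seg(m,b)$. For (iii), take the left and the right spike spanned by $\seg(a,b)$. These two cones meet in a quadrilateral with $m$ in its interior and with $a$ and $b$ as its lowest and highest points. If $\eta$ is small and the line spikes are thin, all cones stay in $L$ over the vertical extent of the polygon.
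\end{proof}

We call $L$ a \emph{lane} and the intersection of the cones a \emph{cell}.

\begin{observation}
\label{obs:cells}
Suppose that we create $k$ cells in disjoint lanes. Then at least $k$ guards are needed to see the vertices, and any $k$ guards that see the vertices stand one in each cell. Conversely, guards standing one in each cell see the room and all spikes of the lanes.
\end{observation}

Indeed, each lane needs a guard, and if it has only one, that guard must see all tips of the lane. The converse follows from Observation~\ref{obs:spike}.

\paragraph{Placing the Segments.}
Let $H$ be sufficiently large in terms of $n$. We use vertical segments of length $1/2$. The segment $A_v$ has upper endpoint $(v,v^2)$ and encodes $x_v$ linearly, with value $0$ at the top and $1$ at the bottom. The segment $B_v$ has upper endpoint $(n+v,H)$ and encodes $y_v$, with value $1$ at the top and $0$ at the bottom. Every literal now corresponds to an endpoint.

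\begin{claim}
\label{claim:lines}
For each clause there is a non-vertical line that meets the $2n$ segments exactly in the endpoints named by the clause. The segments that it meets all lie on the same side of it.
\end{claim}
\begin{proof}
For a non-edge clause, take the line through $(u,u^2)$ and $(v,v^2)$. At abscissa $w$ it has height
\begin{equation}
\label{eq:chord}
w^2-(w-u)(w-v).
\end{equation}
For integers $w\neq u,v$ this differs from $w^2$ by at least $1$, so the line misses $A_w$. It passes below every $B_w$, since $H$ is large. For a link clause, take the line through the lower endpoints of $A_v$ and $B_v$. Its slope tends to infinity with $H$, so it misses all other segments. For the long clause, take the line $Y=H$.
\end{proof}

\paragraph{Completing the Art Gallery.}
The lines of Claim~\ref{claim:lines} are distinct. We can therefore choose a rectangular room that contains all segments in its interior and whose left wall is crossed by these lines at distinct interior points. We turn the segments into cells with disjoint lanes, using Lemma~\ref{lem:cell}(i).

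For each clause, we attach a spike to the left wall. Its tip lies on the line of the clause, just behind the wall. Its cone has this line as a side and opens away from the segments that the line touches. If the cone is thin enough, it meets the $2n$ segments exactly in the endpoints named by the clause. This gives a simple polygon $P$ with $O(n^2)$ vertices.

\begin{lemma}
\label{lem:point}
In \textsc{Point-Vertex}, \textsc{Point-Boundary}, and \textsc{Point-Point}, the polygon $P$ needs $2n$ guards, and $V(P)$ is homeomorphic to $U$.
\end{lemma}
\begin{proof}
In each of these variants the vertices must be seen. By Observation~\ref{obs:cells}, this takes at least $2n$ guards, and a solution with $2n$ guards has one on each segment. Seeing the tip of a clause spike means that the clause is satisfied, so the solution encodes a point of $U$. Conversely, the guards encoding a point of $U\neq\emptyset$ see all of $P$, by Observations~\ref{obs:spike} and~\ref{obs:cells}.
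\end{proof}

\subsection{Guards on the Boundary}

We now move the segments onto the boundary. Sight lines that graze a reflex vertex play the same role here as in the reduction of Lee and Lin~\cite{LeeLin}.

\paragraph{The Room.}
Put $a_v=(v,v^2)$ for $0\le v\le n+1$. The floor is a sawtooth. For $0\le v\le n$, it descends from $a_v$ along a vertical \emph{cliff} of length $n+1$ and then climbs along a straight \emph{ramp} to $a_{v+1}$. The walls rise vertically from $a_0$ and $a_{n+1}$ to a ceiling at height $H$, which is large in terms of $n$. The room is the union of convex \emph{columns} $C_0,\dots,C_n$, where $C_v$ is bounded by the lines $X=v$ and $X=v+1$, the $v$-th ramp, and the ceiling.

The segments $A_1,\dots,A_n$ are the same as before, and they now form the uppermost parts of the cliffs. We add the one-point segment $A_0=\{a_0\}$. The segments $B_v$ are defined anew below.

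\paragraph{Encoding the Clauses.}
For the link clause of $v$, let $\ell_v$ be the line through the lower endpoint of $A_v$ and the point $f_v=(v+\frac12,H)$. We attach a small thin spike to the ceiling, with its tip on $\ell_v$ and its mouth extending from $f_v$ to the right. Then we bevel the corner $f_v$. Choose $c_v$ on the ceiling to the left of $f_v$, and $c_v'$ on the side of the spike that ends in $f_v$, both very close to $f_v$. Add the triangle $T_v=c_vf_vc_v'$ to the polygon. The new edge $B_v=\seg(c'_v,c_v)$ encodes $y_v$, with value $0$ at $c_v'$ and $1$ at $c_v$.

Both $A_v$ and $B_v$ lie to the left of $\ell_v$, and the cone lies to the right. Thus the cone meets the segments exactly in the two endpoints named by the link clause. Each of these endpoints sees the whole spike: one lies in the convex column $C_v$ and the other in the spike itself.

For the long clause, we attach a thin spike whose mouth is the uppermost piece of the left wall and whose tip lies on the line $Y=H$. Its cone lies below this line and meets the segments exactly in $c_1,\dots,c_n$. Each of these points sees the whole spike.

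For a non-edge clause with $v<u$, consider the line through $a_v$ and $a_u$. By~\eqref{eq:chord}, it crosses the cliff below $a_{v-1}$ at depth $u-v+1\in[2,n]$. From this crossing to $a_u$, it runs on or above the floor. At the crossing we attach a small thin spike whose cone has the line as its lower side. By~\eqref{eq:chord} again, the cone meets the segments exactly in $a_v$ and $a_u$. By Observation~\ref{obs:spike}, both points see the whole spike. Different clauses use different cliffs or different depths, so these spikes are disjoint.

\paragraph{Forcing the Guards.}
Each of the $2n+1$ segments receives two small \emph{forcing spikes}.

For $A_v$ with $v\ge1$, they are attached to the ceiling of $C_v$, and their cones are spanned by $A_v$. The sight lines from their tips leave the polygon on reaching $A_v$. This includes the one through $a_v$, which is steeper than every ramp. For $A_0$ we do the same, except that the two cones are spanned by two short pieces of the line $X=0$ that meet only in $a_0$.

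For $B_v$, the spikes are attached near the middle of the $v$-th ramp, which lies to the right of $\ell_v$, and their cones are spanned by $B_v$. If $T_v$ is small enough compared with the mouth of the link spike, every point of the ramp near its middle sees all of $B_v$ through the opening in the ceiling. These sight lines cross $\ell_v$ from right to left. They therefore leave the polygon on reaching $B_v$, also at its two endpoints.

In all cases, the boundary points that see a forcing tip are those on the two sides of its spike and those on the segment spanning its cone. Moreover, a guard on one of the $2n+1$ segments sees the whole of both of its forcing spikes. We call the resulting polygon $Q$. It has $O(n^2)$ vertices.

\begin{lemma}
\label{lem:boundary}
In \textsc{Boundary-Vertex}, \textsc{Boundary-Boundary}, and \textsc{Boundary-Point}, the polygon $Q$ needs $2n+1$ guards, and $V(Q)$ is homeomorphic to $U$.
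\end{lemma}
\begin{proof}
For each segment, consider the boundary points that see at least one of its two forcing tips. These $2n+1$ sets are disjoint, and each must contain a guard. In a solution with $2n+1$ guards, each contains exactly one guard. This guard sees both tips and thus lies on the segment. The tips of the clause spikes then force the encoded assignment to lie in $U$.

Conversely, take the guards encoding a point of $U$, together with a guard at $a_0$. The guard on $A_v$ sees $C_v$, and the guard on $B_v$ sees $T_v$. The forcing spikes are seen by their own guards. Each clause spike is seen by a guard that satisfies the clause. Hence all of $Q$ is seen.
\end{proof}

Theorem~\ref{thm:universal} follows from Lemmas~\ref{lem:formula}, \ref{lem:point}, and~\ref{lem:boundary}.

\section{Lower Bounds for Guarding Vertices}
\label{sec:lower}

\Lower*

\begin{proof}
Let $G=\{g_1,\dots,g_k\}$ be the solution corresponding to the center of the star. The visibility region of a vertex is a finite union of closed, possibly degenerate triangles. We can therefore triangulate $P$ such that the boundary and all these regions are subcomplexes and every $g_i$ is a vertex of the triangulation. The set of polygon vertices seen by a point then depends only on the open simplex containing that point.

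Consequently, near $G$ the solution space is a union of products $\tau_1\times\dots\times\tau_k$, where $\tau_i$ is an open simplex whose closure contains $g_i$. The star is one-dimensional, so each product has dimension at most one. A product of dimension one lets a single guard move along an edge while the others stand still. We call this a \emph{leg} of that guard. There are exactly $\Delta$ legs, as this is the degree of the center.

We claim that each guard has at most two legs. This is clear for guards restricted to the boundary. Otherwise, suppose that $g_i$ has three. Near $g_i$, the polygon is a disc or a sector, so two of the three legs enclose a sector of angle less than $\pi$ that locally lies in $P$. Take points $p,p'$ on these two legs, close to $g_i$. A vertex $w$ that is not seen by the other guards sees both $p$ and $p'$. The three sides of the triangle $wpp'$ lie in $P$. Since $P$ is simple, so does the whole triangle, and $w$ sees all of $\seg(p,p')$. Letting $p$ and $p'$ vary, we find a two-dimensional region in which $g_i$ can move. This contradiction proves the claim. Hence at least $\lceil\Delta/2\rceil$ guards have a leg.

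Let $g_i$ and $g_j$ be two such guards, and fix a leg of each. Moving both guards a little along their legs does not give a solution, since the corresponding product has dimension two. So some vertex $w$ is unseen after this move. In particular, no guard of $G$ other than $g_i$ and $g_j$ sees $w$. Moving only $g_i$ does give a solution, so $g_j$ sees $w$. By symmetry, so does $g_i$. Thus $w$ is seen by exactly these two guards of $G$, and different pairs yield different vertices.
\end{proof}

\section{Realization with Few Guards}
\label{sec:few}

We now turn to the last theorem.

\Few*

The lower bound follows from Observation~\ref{obs:converse}, because dimension is a topological invariant. For the upper bound, we first describe $S$ by a small system of constraints (Lemma~\ref{lem:system}) and then turn this system into a gallery (Lemma~\ref{lem:gallery}).

A \emph{system} $\Psi_\delta$ has finitely many real variables and constraints of the following four types:
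\begin{enumerate}
\item a homogeneous linear equation in at most four variables, with real coefficients;
\item a \emph{fan}, that is, a list of inequalities $\alpha_jx+\beta_jy\le z$ for $j=1,\dots,r$, on the same variables $x,y,z$, with distinct $\alpha_1,\dots,\alpha_r$;
\item an equation $y=\mu(x)$, where $\mu(x)=x/(1-x)$;
\item an equation $x=\delta$.
\end{enumerate}
The parameter $\delta$ occurs only in the last type. The \emph{size} of a system is its number of variables and constraints. A fan counts as one constraint, however large $r$ is. We call the system \emph{shrinking} if there is a constant $M$ such that, for all small $\delta>0$, it has a solution and all coordinates of all its solutions lie in $[-M\delta,M\delta]$.

\subsection{A Small System}

\begin{lemma}
\label{lem:system}
Let $K$ be a non-empty complex whose vertices are colored with $D$ colors such that no face contains a color twice. There is a shrinking system $\Psi_\delta$ of size $O(D\log(D+1))$ whose solution set is homeomorphic to $|K|$ for all small $\delta>0$.
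\end{lemma}

We prove the lemma in several steps, and we may assume that every color is used. Let $\Sigma\subset\C$ be the closed first quadrant. Give the vertices positive angles $\theta_v$ that are linearly independent over $\mathbb{Q}$ and have sum less than $\pi/2$. A vertex set $F$ is then determined by $\theta(F)=\sum_{v\in F}\theta_v$.

\paragraph{Recognizing Rays.}
For a non-empty finite set $\Theta\subset(0,\pi/2)$, consider the convex polygon with vertices $-1$, $-\mathrm{i}$, and $e^{\mathrm{i}\theta}$ for $\theta\in\Theta$. It contains the origin in its interior. Let $\gamma_\Theta(z)$ be the least $\lambda\ge0$ such that $z$ lies in this polygon scaled by $\lambda$. The function $\gamma_\Theta$ is a maximum of finitely many linear forms. As the polygon is inscribed in the unit circle, we have $\gamma_\Theta(z)\ge|z|$. For $z\in\Sigma$, equality holds if and only if $z=0$ or $\arg z\in\Theta$.

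Let $\Theta_i$ be the set of angles of the vertices of color $i$. We introduce complex variables $b_1,\dots,b_D$ with
\begin{equation}
\label{eq:inputs}
b_i\in\Sigma,\qquad \gamma_{\Theta_i}(b_i)\le|b_i|,\qquad \sum_i|b_i|=1.
\end{equation}
The solutions of~\eqref{eq:inputs} correspond homeomorphically to the probability vectors $x$ whose support contains no color twice. The correspondence is $b_i=\sum_v x_ve^{\mathrm{i}\theta_v}$, where $v$ ranges over the vertices of color $i$. We write $F(b)$ for the support of $x$. It remains to express that $F(b)\in K$.

\paragraph{Sorting.}
A \emph{comparator} replaces the real numbers on two wires by their maximum and their minimum. Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} proved that there is a fixed sequence of $N=O(D\log(D+1))$ comparators that sorts any $D$ numbers into decreasing order. We feed $b_1,\dots,b_D$ into this network, but replace each comparator by the map
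\begin{equation}
\label{eq:mixer}
(b,b')\longmapsto\Big(b+b',\ \frac{bb'}{b+b'}\Big),\qquad (0,0)\longmapsto(0,0).
\end{equation}
Let $b_1^*,\dots,b_D^*$ be the outputs. Put $b^*_{D+1}=0$ and $\Pi_j=b_1^*\cdots b_j^*$.

\begin{claim}
\label{claim:sort}
The outputs are Lipschitz functions of $b\in\Sigma^D$ with the following properties.
\begin{enumerate}
\item[(a)] The $j$-th largest of the numbers $|b_i|$ is at most $2^N|b_j^*|$.
\item[(b)] If exactly $j$ inputs are non-zero, then $b^*_{j+1}=\dots=b_{D+1}^*=0$, and $\Pi_j$ is the product of the non-zero inputs.
\end{enumerate}
\end{claim}
\begin{proof}
For $b,b'\in\Sigma$ we have $\max(|b|,|b'|)\le|b+b'|\le2\max(|b|,|b'|)$. Hence the second output of~\eqref{eq:mixer} has modulus between $\frac12\min(|b|,|b'|)$ and $\min(|b|,|b'|)$. If it is non-zero, it equals $(1/b+1/b')^{-1}$, so it lies in $\Sigma$. Its partial derivatives $(b'/(b+b'))^2$ and $(b/(b+b'))^2$ have modulus at most $1$. Thus~\eqref{eq:mixer} is a Lipschitz map from the convex set $\Sigma^2$ to itself.

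Compare our network with the ordinary one, run on the inputs $|b_i|$. Maximum and minimum are monotone. By induction, after $t$ steps every wire of our network has modulus at least $2^{-t}$ times the value on the ordinary wire. This gives (a). Also by induction, the two networks have their zeros on the same wires. Finally,~\eqref{eq:mixer} preserves the product of the non-zero entries. This gives (b).
\end{proof}

\paragraph{Testing for a Face.}
Let $\gamma=\gamma_\Theta$ for $\Theta=\{\theta(F):\emptyset\ne F\in K\}$.

\begin{claim}
\label{claim:test}
There is a constant $C$, depending on $K$, such that a solution $b$ of~\eqref{eq:inputs} satisfies $F(b)\in K$ if and only if
\begin{equation}
\label{eq:test}
\gamma(\Pi_j)\le|\Pi_j|+C\,|b^*_{j+1}|\qquad\text{for }j=1,\dots,D.
\end{equation}
\end{claim}
\begin{proof}
Suppose that $F(b)\notin K$, and let $j=|F(b)|$. By Claim~\ref{claim:sort}(b), we have $b^*_{j+1}=0$, and $\Pi_j$ is non-zero with argument $\theta(F(b))\in(0,\pi/2)\setminus\Theta$. So~\eqref{eq:test} fails, whatever $C$ is.

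Now suppose that $F(b)\in K$, and fix $j$. The function $h_j=\gamma(\Pi_j)-|\Pi_j|$ is Lipschitz on $\{b\in\Sigma^D:\|b\|_1\le1\}$, say with constant $\Lambda$ for the $1$-norm and all $j$. Obtain $b'$ from $b$ by keeping $j$ entries of largest modulus and setting the others to zero. By Claim~\ref{claim:sort}(b), either $\Pi_j(b')=0$, or its argument is $\theta(F')$ for a subset $F'\subseteq F(b)$, which is a face. In both cases $h_j(b')=0$. By Claim~\ref{claim:sort}(a),
\[h_j(b)\le\Lambda\|b-b'\|_1\le\Lambda D\,2^N|b^*_{j+1}|.\]
So we can take $C=\Lambda D2^N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
We write~\eqref{eq:inputs}, the network, and~\eqref{eq:test} in real variables, with a new variable for every intermediate result. The second output $c$ of~\eqref{eq:mixer} is characterized by $c(b+b')=bb'$ and $|c|\le|b+b'|$. The inequality forces $c=0$ when $b=b'=0$. A modulus $u=|z|$ is characterized by $u\ge0$ and $u^2=(\operatorname{Re}z)^2+(\operatorname{Im}z)^2$. Products reduce to squares by $4xy=(x+y)^2-(x-y)^2$. A sign condition is a fan with $r=1$ and $\alpha_1=\beta_1=0$. A condition $\gamma_\Theta(x+\mathrm{i}y)\le z$ is a list of inequalities $\alpha_jx+\beta_jy\le z$. It becomes a fan in the variables $x$, $y-\lambda x$, and $z$, for any $\lambda$ that makes the numbers $\alpha_j+\lambda\beta_j$ distinct.

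We obtain $O(D\log(D+1))$ linear equations, fans, and equations $y=x^2$ and $x=1$. On the solution set, every variable is a continuous function of $b$. By Claim~\ref{claim:test}, the solution set is therefore homeomorphic to $|K|$. In particular, it is non-empty and bounded.

Next we scale all variables by $\delta$, a standard step in \ER-hardness proofs~\cite{AAM,MS}. Linear equations and fans do not change, and $x=1$ becomes $x=\delta$. With a new variable $e=\delta$, the equation $y=x^2$ becomes $ey=x^2$, that is,
\[(e+y)^2-(e-y)^2=4x^2.\]
This can be written with linear equations and three squarings. Finally, $\mu$ is injective and satisfies $\mu(x)+\mu(-x)=2\mu(x^2)$. For $x\neq\pm1$, a squaring $y=x^2$ is thus equivalent to $2\mu(y)=\mu(x)+\mu(-x)$, which takes a constant number of constraints of types 1 and 3. All new variables are continuous functions of the old ones and are of order $O(\delta)$. In particular, the exception $x=\pm1$ does not occur for small $\delta$.
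\end{proof}

\subsection{Nooks}

The room is now $[0,1]\times[-H,H]$, where $H$ is chosen later. Every guard has a \emph{site} $c=(X_0,Y_0)$ with $0<X_0<1$, and Lemma~\ref{lem:cell} confines it to a tiny cell. The cell of a \emph{variable guard} is a vertical segment centered at the site. The cell of a \emph{free guard} is a neighborhood of the site. We describe the position $g=(X,Y)$ of a guard by the local coordinates
\[\xi=\frac1X-\frac1{X_0},\qquad \zeta=\frac YX-\frac{Y_0}{X_0}.\]
Let $s_p(g)=(Y-p)/X$ be the slope of the line through $(0,p)$ and $g$. The \emph{reading} of $g$ from the \emph{pivot} $p$ is
\begin{equation}
\label{eq:reading}
r_p(g)=s_p(g)-s_p(c)=\zeta-p\,\xi.
\end{equation}
A variable guard has $\xi=0$, so all its readings are equal to $\zeta$. This is its \emph{value}, and we use the same letter for the guard and its value.

We will choose the sites \emph{generically}. This means that they have distinct abscissae and distinct heights, that no three are collinear, and that the lines through different pairs meet each wall at different heights. We call such a height the \emph{foot} of the pair on that wall.

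\begin{lemma}
\label{lem:nook}
Let $g$ be a guard, let $x$ be another guard that is a variable guard, and let $f$ be the foot of their sites on the left wall. Let $p\neq f$ be sufficiently close to $f$, and let $\kappa>0$ be arbitrary. In any neighborhood of $(0,p)$ there is a pocket, called a \emph{nook}, with the following property. If all cells are small enough and contain one guard each, then the whole nook is seen if and only if its boundary is seen, and this happens if and only if
\begin{align*}
r_p(g)&\ge\kappa x &&\text{(for $p$ on one side of $f$)},\\
r_p(g)&\le\kappa x &&\text{(for $p$ on the other side of $f$)}.
\end{align*}
\end{lemma}
\begin{proof}
Let $c$ and $c'$ be the sites of $g$ and $x$. The function $p\mapsto s_p(c')-s_p(c)$ is affine and non-constant, and it changes sign at $f$. We treat the side where it is positive. The other side follows by reflecting in a horizontal line, which negates all readings.

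Choose $p'>p$ so close to $p$ that $s_{p'}(c)<s_{p'}(c')$ and $s_p(c)<s_{p'}(c')$. For small $|t|$, define the point $q(t)$ by
\[s_p(q(t))=s_p(c)+\kappa t,\qquad s_{p'}(q(t))=s_{p'}(c')+t.\]
Since $s_{p'}-s_p=(p-p')/X$, this point lies behind the wall, and $q(0)\to(0,p)$ as $p'\to p$. Eliminating $t$ shows that $q(t)$ moves on the line
\[(Y-p)-\kappa(Y-p')=\big(s_p(c)-\kappa s_{p'}(c')\big)X.\]
As $\kappa>0$, this line misses the segment from $(0,p)$ to $(0,p')$, which we take as the mouth. For a small $\tau>0$, the nook is the convex hull of the mouth and the \emph{back edge} $q([-\tau,\tau])$. It is the union of the triangles spanned by the mouth and a point $q(t)$. By Observation~\ref{obs:spike}, a guard that sees $q(t)$ sees this triangle. So the nook is seen as soon as its back edge is.

A point $h$ of the room sees $q(t)$ if and only if the segment between them passes through the mouth, that is,
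\[s_p(h)\ge s_p(c)+\kappa t\quad\text{and}\quad s_{p'}(h)\le s_{p'}(c')+t.\]
Let $\tau$ and the cells be small. For $h=g$ the second inequality always holds, and the first says $\kappa t\le r_p(g)$. For the guard $x$ the first always holds, and the second says $t\ge x$. Every other site has a different slope from $(0,f)$ than $c$ and $c'$ do. Since $p$ and $p'$ are close to $f$, every other guard violates one of the two inequalities for all $|t|\le\tau$. Finally, we make the cells so small that $|r_p(g)|<\kappa\tau$ and $|x|<\tau$. Then the back edge is covered if and only if $r_p(g)\ge\kappa x$.
\end{proof}

The mirror image of the lemma holds on the right wall, with the readings
\[r'_p(g)=\frac{Y-p}{1-X}-\frac{Y_0-p}{1-X_0}.\]
For a variable guard, these are a fixed positive multiple of its value.

\subsection{From Systems to Galleries}

\begin{lemma}
\label{lem:gallery}
Let $\Psi_\delta$ be a shrinking system of size $m$. For all sufficiently small $\delta>0$, there is a simple polygon that needs $O(m)$ guards and whose solution space is homeomorphic to the solution set of $\Psi_\delta$, both in \textsc{Point-Point} and in \textsc{Point-Boundary}.
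\end{lemma}

Each variable receives a variable guard. A variable can be \emph{pinned} to $0$ or to $\delta$ by using a one-point cell, which handles the constraints of type 4. For the other types we build gadgets with a constant number of guards. In each gadget, the sites and pivots can be chosen without knowing the coefficients of any linear equation. This matters because some of these coefficients will depend on the pivots.

\paragraph{Addition.}
Let $x_1,x_2,x_3$ be distinct variable guards, and let $a,b>0$. We enforce $x_2=ax_1+bx_3$ with two free guards $g$ and $\bar g$.

Choose the site of $g$ such that its foot with $x_2$ on the left wall lies strictly between its feet with $x_1$ and with $x_3$. This is an open condition, and it can be met. Indeed, take a point of the wall strictly between the feet of the pairs $x_1,x_2$ and $x_2,x_3$, and move the site of $x_2$ slightly towards it.

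Choose pivots $p_1,p_2,p_3$ close to the three feet. Then $p_2=\lambda p_1+(1-\lambda)p_3$ for some $\lambda\in(0,1)$, and~\eqref{eq:reading} gives $r_{p_2}=\lambda r_{p_1}+(1-\lambda)r_{p_3}$. With the pivots on the appropriate sides of their feet, three nooks enforce
\[r_{p_1}(g)\ge\frac a\lambda\,x_1,\qquad r_{p_3}(g)\ge\frac b{1-\lambda}\,x_3,\qquad r_{p_2}(g)\le x_2.\]
These imply $x_2\ge ax_1+bx_3$. The guard $\bar g$ is set up in the same way with all inequalities reversed, which gives $x_2\le ax_1+bx_3$. Thus the equation holds, and all six inequalities are tight. In particular, the coordinates $(\xi,\zeta)$ of each free guard are an invertible linear function of $(x_1,x_3)$. Conversely, if the equation holds, then these coordinates satisfy all six inequalities.

\paragraph{Linear Equations.}
To enforce $\sum_ia_ix_i=0$ for at most four distinct variables, take a new variable $o$ pinned to $0$, and new variables $\bar x_i$ with $o=x_i+\bar x_i$. Write $a_i=a_i^+-a_i^-$ with $a_i^+,a_i^->0$. The equation becomes
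\[o=\sum_i\big(a_i^+x_i+a_i^-\bar x_i\big).\]
This is a chain of at most seven additions, with new variables for the partial sums. Which triples of variables are joined by additions does not depend on the $a_i$, not even on their signs.

\paragraph{Steered Guards.}
Take three new variables with $w_2=w_1+w_3$, and let $g$ be one of the free guards of this addition. Its coordinates $\xi,\zeta$ are independent linear forms in $w_1,w_3$, with coefficients determined by the pivots. We may therefore use $\xi$ and $\zeta$ in linear equations. Prescribing two independent linear combinations of them determines $w_1,w_2,w_3$ and both free guards. We call $g$ a \emph{steered guard}.

\paragraph{Fans.}
Consider a fan $\alpha_jx+\beta_jy\le z$, for $j=1,\dots,r$. Take a steered guard $g$ and a new variable $w$. By Lemma~\ref{lem:nook}, there is an open interval $J$ of pivots $p$ for which a nook can enforce $r_p(g)\le\kappa w$. Choose $p_0\in J$, and $\varepsilon>0$ so small that the distinct pivots $p_j=p_0-\varepsilon\alpha_j$ all lie in $J$. Let $\beta_0>\max_j|\beta_j|$. We impose the linear equations
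\[\varepsilon\xi=x,\qquad r_{p_0}(g)=-z-\beta_0y,\qquad w=-y,\]
and add $r$ nooks that enforce $r_{p_j}(g)\le(\beta_0+\beta_j)w$. By~\eqref{eq:reading},
\[r_{p_j}(g)=r_{p_0}(g)+\varepsilon\alpha_j\xi=-z-\beta_0y+\alpha_jx.\]
So the $j$-th nook says exactly that $\alpha_jx+\beta_jy\le z$. The number of guards does not depend on $r$.

\paragraph{The Non-Linear Equation.}
To enforce $y=\mu(x)$, take a steered guard $g$ with site $(X_0,Y_0)$ and a new variable $w$. Put $A=1/X_0-1>0$, and impose $\xi=-Ax$ and $\zeta=Y_0\xi$. Then $g=(X,Y)$ satisfies $Y=Y_0$ and $1/X=1+A(1-x)$. As $X<1$, we have $x<1$ and
\[\frac1{1-X}=1+\frac1{A(1-x)},\qquad\text{hence}\qquad r'_p(g)=\frac{Y_0-p}{A}\,\mu(x).\]
Let $f$ be the foot of $g$ and $w$ on the right wall. Their sites have different heights, so $Y_0-f$ has a sign $\sigma\in\{1,-1\}$. For pivots $p$ near $f$, the reading $r'_p(g)$ is a positive multiple of $\sigma\mu(x)$. Two nooks on the right wall, with pivots on opposite sides of $f$ and suitable values of $\kappa$, enforce $\sigma\mu(x)\ge w$ and $\sigma\mu(x)\le w$. We finish with the linear equation $y=\sigma w$.

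\paragraph{Completing the Art Gallery.}
It remains to make all choices in a consistent order.

\begin{proof}[Proof of Lemma~\ref{lem:gallery}]
The system determines a list of $k=O(m)$ guards and the pairs of guards that are joined by nooks. We proceed as follows.
\begin{enumerate}
\item Choose the sites generically, first those of the variable guards and then those of the free guards, subject to the open conditions of the additions.
\item Choose all pivots close to their feet. On each wall they are pairwise distinct.
\item The pivots determine the coefficients of all linear equations, and with them all values of $\kappa$.
\item Construct the nooks in disjoint neighborhoods of their pivots. Choose $H$ so large that all nooks and sites lie strictly between the heights of the floor and the ceiling.
\item Choose cells in disjoint lanes, small enough for Lemma~\ref{lem:nook} to apply to every nook. For the moment, treat pinned guards as ordinary variable guards.
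\item Choose $\delta$, and replace the cells of the pinned guards by the appropriate points.
\end{enumerate}
Steps 1--5 do not depend on $\delta$. In every gadget, the auxiliary values and the coordinates of the free guards are uniquely determined, and they are linear functions of the variables of $\Psi_\delta$. As the system is shrinking, they are all of order $O(\delta)$. So if $\delta$ is small enough, every solution of $\Psi_\delta$ gives a placement with one guard in each cell. By Observation~\ref{obs:cells} and Lemma~\ref{lem:nook}, this placement sees the whole polygon.

Conversely, at least $k$ guards are needed to see the boundary, and $k$ guards that do so stand one in each cell. They satisfy the inequalities of all nooks. Hence their values solve $\Psi_\delta$, and they are the placement belonging to this solution. Thus both variants need $k$ guards and have the same solution space. Reading off the values is a continuous bijection from this compact space onto the solution set of $\Psi_\delta$, and therefore a homeomorphism.
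\end{proof}

To prove Theorem~\ref{thm:few}, triangulate $S$ by a complex colored with $D=d+1$ colors as in Section~\ref{sec:prelim}, and apply Lemmas~\ref{lem:system} and~\ref{lem:gallery}.

\section{Conclusion}
\label{sec:conclusion}

Up to homeomorphism, the solution spaces of each continuous variant are exactly the non-empty compact semi-algebraic sets. This classification does not distinguish the variants in NP from the \ER-complete ones. The number of guards does separate some of them. It cannot be bounded in terms of the dimension in \textsc{Point-Vertex} or \textsc{Boundary-Vertex}, whereas $O(d\log d)$ guards suffice in \textsc{Point-Point} and \textsc{Point-Boundary}.

The main question left open is whether $O(d)$ guards always suffice for the ordinary problem. In our proof, the sorting network is the only part of superlinear size. We also do not know whether the number of guards can be bounded in terms of the dimension in \textsc{Boundary-Point} or \textsc{Boundary-Boundary}.

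\begin{thebibliography}{99}

\bibitem{AAM}
M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\exists\mathbb{R}$-complete.
\emph{Journal of the ACM}, 69(1):4:1--4:70, 2022.

\bibitem{AKLSZ}
A.~Agrawal, K.~V.~K. Knudsen, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi.
The parameterized complexity of guarding almost convex polygons.
In \emph{36th International Symposium on Computational Geometry (SoCG)}, 2020.

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Sorting in $c\log n$ parallel steps.
\emph{Combinatorica}, 3(1):1--19, 1983.

\bibitem{BEMSW}
D.~Bertschinger, N.~El Maalouly, T.~Miltzow, P.~Schnider, and S.~Weber.
Topological art in simple galleries.
\emph{Discrete \& Computational Geometry}, 71(3):1092--1130, 2024. arXiv:2108.04007.

\bibitem{BH}
J.~Blass and W.~Holszty\'nski.
Cubical polyhedra and homotopy, III.
\emph{Atti della Accademia Nazionale dei Lincei, Rendiconti}, 53, 1972.

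\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{Goemans}
M.~X. Goemans.
Smallest compact formulation for the permutahedron.
\emph{Mathematical Programming}, 153(1):5--11, 2015.

\bibitem{LeeLin}
D.~T. Lee and A.~K. Lin.
Computational complexity of art gallery problems.
\emph{IEEE Transactions on Information Theory}, 32(2):276--282, 1986.

\bibitem{MS}
T.~Miltzow and R.~F. Schmiermann.
On classifying continuous constraint satisfaction problems.
In \emph{62nd Annual Symposium on Foundations of Computer Science (FOCS)}, pages 781--791, 2021.

\bibitem{Mnev}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, volume 1346 of \emph{Lecture Notes in Mathematics}, pages 527--543. Springer, 1988.

\bibitem{SW}
P.~Schnider and S.~Weber.
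A topological version of Schaefer's dichotomy theorem.
arXiv:2307.03446, 2023.

\bibitem{StadePB}
J.~Stade.
The point-boundary art gallery problem is $\exists\mathbb{R}$-hard.
In \emph{41st International Symposium on Computational Geometry (SoCG)}, article 74, 2025. arXiv:2210.12817.

\bibitem{StadeBB}
J.~Stade.
NP-membership for the boundary-boundary art-gallery problem.
arXiv:2511.01562, 2025.

\bibitem{STF}
J.~Stade and J.~Tucker-Foltz.
Topological universality of the art gallery problem.
In \emph{39th International Symposium on Computational Geometry (SoCG)}, pages 58:1--58:13, 2023. arXiv:2202.11076.

\end{thebibliography}

\end{document}
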